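\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\title{Squeezing Arbitrary Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juhnke-Kubitzke and Nagel proved that the singularity indices of the squeezed complexes of a shifted order ideal decrease strictly until they vanish. We extend their construction and their theorem to all pure simplicial complexes, and we give an exact formula for the singularity index at every stage. The formula yields the optimal rate of decrease, both in general and for shifted order ideals, and it determines which squeezed complexes are balls. We also answer their two open questions. Every shifted complex, pure or not, can be converted into a pseudomanifold with the same $h$-vector, whereas there is a strongly connected pure complex whose $h$-vector is not that of any pure pseudomanifold. In every dimension at least three, some squeezed complex is bounded by a sphere that is not a squeezed sphere in the sense of Kalai.
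\end{abstract}

\maketitle

\section{Introduction}

Kalai \cite{Ka} constructed squeezed balls in order to prove that most triangulated spheres are not polytopal, and Murai \cite{Mu} described their Stanley-Reisner ideals. Juhnke-Kubitzke and Nagel \cite{JN} placed these balls in a larger family. To a shifted order ideal $U\subset\K[x_1,\ldots,x_m]$ of maximal degree $d$ they associated shellable complexes $\Delta_t(U)$, $t\ge0$, of dimension $d+t-1$. These complexes have the same $h$-vector up to trailing zeros. The first one is shifted, and those with $t\ge d$ are Kalai's balls. They also introduced the singularity index $D$, the average amount by which the number of facets through a ridge exceeds two. Their main result on this invariant \cite[Theorem 5.12]{JN} is that $D(\Delta_t(U))$ decreases strictly until it becomes zero. They computed the whole sequence when $U$ consists of all monomials of degree at most two or at most three. (We use the numbering of the arXiv version of \cite{JN}.)

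We show that this monotonicity does not require shiftedness. For \emph{any} pure $(d-1)$-dimensional complex $\Delta$ on an ordered set we define complexes $\Delta=\Delta_0,\Delta_1,\ldots$, which specialize to those of \cite{JN}. We determine $D(\Delta_t)$ exactly and deduce that
\[
D(\Delta_{t+1})\le\frac{d+t}{d+t+1}\,D(\Delta_t)\quad\text{for all }t\ge0,\qquad D(\Delta_d)=0
\]
(see Theorem~\ref{thm:main}). The factor is best possible for $t\le d-2$, that is, at each step before the one that is guaranteed to reach zero.

For a shifted order ideal our formula reads
\[
D(\Delta_t(U))=\frac{\sum_{u\in U}w_t(u)}{\sum_{u\in U}(d+t-\deg u)},
\qquad
w_t(x_1^{a_1}\cdots x_m^{a_m})=\sum_{\substack{p<m\\ a_1+\cdots+a_p>t}}a_p
\]
(see Theorem~\ref{thm:formula}). It follows that, for $m\ge2$, the complex $\Delta_t(U)$ is a ball if and only if $x_{m-1}^{t+1}\notin U$ (see Corollary~\ref{cor:ball}). This solves \cite[Problem 6.2]{JN}. We also find the optimal rate of decrease in terms of the number of steps that remain until a ball is reached (see Theorem~\ref{thm:rate}).

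For a general complex our procedure may change the $h$-vector and destroy strong connectivity. In \cite[Question 6.1]{JN} it is asked which further complexes, and in particular whether non-pure shifted complexes, can be converted into pseudomanifolds with the same $h$-vector. We prove that our procedure achieves this for a class that contains all shifted complexes and all lattice path matroids (see Theorem~\ref{thm:shelling}). One would like to have the same conclusion for every strongly connected pure complex, if necessary by another procedure. We prove that this is false (see Theorem~\ref{thm:obstruction}). Finally, \cite[Question 6.3]{JN} asks whether the boundary of a ball $\Delta_t(U)$ with $t<d$ is always one of Kalai's squeezed spheres. The answer is negative in every dimension at least three (see Theorem~\ref{thm:boundary}).

Our method is to encode the complement of a facet by a weakly increasing sequence. This is the Alexander dual view of the stable operators of \cite{Mu}. Related descriptions appear in work of Shibata and Yanagawa \cite{SY} on alternative polarizations and of Crupi, Ficarra and Lax \cite{CFL} on vector-spread Borel ideals. Kalai's construction has been extended in other directions, to balanced squeezed complexes \cite{JN2} and to relative squeezed balls \cite{NZ,GG}. Polarizations of Artinian monomial ideals are another source of balls with prescribed $h$-vector \cite{FGM}. We are not aware of any improvement of \cite[Theorem 5.12]{JN} in these works or elsewhere.

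The paper is organized as follows. Section~\ref{sec:prelim} fixes notation. Arbitrary pure complexes are treated in Section~\ref{sec:pure}, and shifted order ideals in Section~\ref{sec:shifted}. Section~\ref{sec:h} contains the positive and the negative result on $h$-vectors, and Section~\ref{sec:boundary} deals with boundaries. We end with some open questions.

\section{Preliminaries}\label{sec:prelim}

In this section we collect the facts on simplicial complexes that we need, and we restate the construction of \cite{JN} in terms of sequences. We write $[a,b]$ for the set of integers $c$ with $a\le c\le b$, and $[n]=[1,n]$.

\subsection{Simplicial complexes}
A complex on $[n]$ is assumed to have at least one vertex, but not every element of $[n]$ has to be a vertex. The \emph{$h$-polynomial} of a $(d-1)$-dimensional complex $\Delta$ is
\[
h_\Delta(z)=\sum_i h_iz^i=\sum_{G\in\Delta}z^{|G|}(1-z)^{d-|G|}.
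\]
Two complexes have the same $h$-vector up to trailing zeros exactly if they have the same $h$-polynomial. We call $\Delta$ \emph{shifted} if replacing a vertex of a face by a larger element of $[n]$ outside that face always gives a face.

A \emph{ridge} is a set obtained from a facet by removing one vertex. The \emph{degree} of a ridge $R$ is the number of facets of cardinality $|R|+1$ containing it. Let $\rho(\Delta)$ be the number of ridges, and put
\[
N(\Delta)=\sum_{R\text{ ridge}}\max\{0,\deg R-2\},\qquad D(\Delta)=\frac{N(\Delta)}{\rho(\Delta)}.
\]
For pure $\Delta$, the number $D(\Delta)$ is the \emph{singularity index} of \cite[Definition 5.2]{JN}. For non-pure $\Delta$ it is our reading of the extension proposed after that definition. Another reading is discussed in Remark~\ref{rem:strong}.

A pure complex is \emph{strongly connected} if any two facets are joined by a sequence of facets in which consecutive members share a ridge. It is a \emph{pseudomanifold} if in addition all ridges have degree at most two. We call a non-pure complex a pseudomanifold if all its ridges have degree at most two and, for each $j$, the subcomplex generated by its $j$-dimensional faces is strongly connected.

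A \emph{shelling} is an ordering of the facets together with subsets $\cR(F)\subseteq F$ such that a set $G\subseteq F$ lies in an earlier facet if and only if $\cR(F)\not\subseteq G$. Purity is not required \cite{BW}. A shelling partitions $\Delta$ into the intervals $[\cR(F),F]$, and so
\begin{equation}\label{eq:h}
h_\Delta(z)=\sum_{F\text{ facet}}z^{|\cR(F)|}(1-z)^{d-|F|}.
\end{equation}
The $j$-dimensional faces of a shellable complex generate a shellable complex \cite[Theorem 2.9]{BW}. Hence a shellable complex $\Delta$ is a pseudomanifold if and only if $N(\Delta)=0$. A pure shellable pseudomanifold is a ball or a sphere \cite{DK}, and it is a ball if $h_d=0$.

\subsection{Squeezed complexes and sequences}
Let $\cS_k$ be the set of integer sequences $s=(s_1,\ldots,s_k)$ with $0\le s_1\le\cdots\le s_k$, ordered componentwise. We always set $s_0=0$. For $t\ge0$ define
\[
\psi_t(a)=a+\min\{a,t\},\qquad C_t(s)=\{i+\psi_t(s_i)\mid 1\le i\le k\}.
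\]
The map $C_t$ is injective, and $C_0$ is a bijection from $\cS_k$ to the $k$-element sets of positive integers.

Let $P(m)=\K[x_1,\ldots,x_m]$. A \emph{shifted order ideal} is a finite set $U\subset P(m)$ of monomials that contains all variables and is closed under taking divisors and under replacing a factor $x_i$ by $x_j$ with $j>i$. We write $d_{\max}(U)$ for the largest degree in $U$. To $u=x_1^{a_1}\cdots x_m^{a_m}$ we associate the sequence $s(u)\in\cS_m$ with entries $s_i=a_1+\cdots+a_i$. Lowering one entry $s_i$ by one replaces a factor $x_i$ by $x_{i+1}$ if $i<m$, and removes a factor $x_m$ if $i=m$. Thus the two closure conditions say precisely that $s(U)$ is a down-set of $\cS_m$.

Put $d=d_{\max}(U)$. The \emph{squeezed complex} $\Delta_t(U)$ of \cite[Definition 3.1]{JN} has one facet for each $u=x_{i_1}\cdots x_{i_k}\in U$, where $i_1\le\cdots\le i_k$. In our notation this facet is
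\[
\bigcup_{\ell=1}^k\,[i_\ell+\psi_t(\ell-1),\,i_\ell+\psi_t(\ell)-1]\ \cup\ [m+\psi_t(k)+1,\,m+d+t].
\]
The factors of $u$ equal to $x_i$ contribute the interval $[i+\psi_t(s_{i-1}),\,i+\psi_t(s_i)-1]$. Therefore the facet equals
\begin{equation}\label{eq:facet}
[m+d+t]\setminus C_t(s(u)).
\end{equation}
The complex $\Delta_t(U)$ is shellable, and $h_i$ is the number of monomials of degree $i$ in $U$ \cite[Theorem 3.8, Corollary 3.9]{JN}. Kalai's squeezed balls are the complexes $\Delta_t(U)$ with $t\ge d$, and their boundaries are the \emph{squeezed spheres}.

\section{Squeezing pure complexes}\label{sec:pure}

Formula \eqref{eq:facet} makes sense for any set of sequences. This leads to the following definition.

\begin{definition}\label{def:main}
Let $\Delta$ be a complex on $[n]$. Let $\cF(\Delta)$ be the set of sequences $s$ such that $C_0(s)$ is the complement in $[n]$ of a facet of $\Delta$. For $t\ge0$, let $\Delta_t$ be the complex on $[n+t]$ generated by the sets
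\[
F_t(s)=[n+t]\setminus C_t(s),\qquad s\in\cF(\Delta).
\]
\end{definition}

We have $\Delta_0=\Delta$, and $\Delta_t=\Delta_t(U)$ if $\Delta=\Delta_0(U)$. Since $C_t(s)\subseteq[n+t]$, we also have $|F_t(s)|=|F_0(s)|+t$.

For the rest of this section, $\Delta$ is pure of dimension $d-1$, and $m=n-d$. Then $\cF(\Delta)\subseteq\cS_m$, all entries of these sequences are at most $d$, and the sets $F_t(s)$ are the distinct facets of $\Delta_t$.

For $s\in\cS_m$, $1\le p\le q\le m$ and $s_{p-1}\le a<s_p$, define
\[
s[p,a,q]=(s_1,\ldots,s_{p-1},\ a,\ s_p-1,\ldots,s_{q-1}-1,\ s_{q+1},\ldots,s_m).
\]
This sequence lies in $\cS_m$ and is smaller than $s$. In particular, $s[p,a,p]$ is obtained from $s$ by lowering $s_p$ to $a$. The next lemma describes all adjacencies between facets.

\begin{lemma}\label{lem:exchange}
Let $s\in\cS_m$, write $C_t(s)=\{c_1<\cdots<c_m\}$, and put $c_0=0$. Let $1\le p\le q\le m$ and $c_{p-1}<v<c_p$. The set $(C_t(s)\setminus\{c_q\})\cup\{v\}$ is of the form $C_t(s')$ if and only if
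\begin{itemize}
\item[(i)] $v=p+\psi_t(a)$ for some $a$ with $s_{p-1}\le a<s_p$, and
\item[(ii)] $q=p$ or $s_p>t$.
\end{itemize}
In this case $s'=s[p,a,q]$.
\end{lemma}

\begin{proof}
Let $c'_1<\cdots<c'_m$ be the elements of the new set. Then $c'_p=v$, we have $c'_{i+1}=c_i$ for $p\le i<q$, and the other elements keep their positions. The numbers $c'_i-i$ are weakly increasing. Hence the set has the required form if and only if they all lie in the image of $\psi_t$.

Since $\psi_t(s_{p-1})\le v-p<\psi_t(s_p)$, the condition for $c'_p$ is (i). For $p\le i<q$ we have $c'_{i+1}-(i+1)=\psi_t(s_i)-1$. The image of $\psi_t$ consists of $0,2,\ldots,2t$ and all larger integers. So $\psi_t(b)-1$ lies in the image if and only if $b>t$, and then it equals $\psi_t(b-1)$. As $s$ is weakly increasing, the remaining conditions amount to (ii), and the formula for $s'$ follows.
\end{proof}

\begin{definition}
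A \emph{step} of $\Delta$ is a triple $(s,p,a)$ with $s\in\cF(\Delta)$, $p\in[m]$ and $s_{p-1}\le a<s_p$. Its \emph{height} is $s_p$. Its \emph{multiplicity} is the number of $q\in[p,m]$ such that $s[p,a,q]\in\cF(\Delta)$. The step is \emph{permanent} if $s[p,a,p]\in\cF(\Delta)$.
\end{definition}

None of these notions involves $t$. We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\Delta$ be any pure $(d-1)$-dimensional complex on $[n]$, let $f$ be its number of facets, and let $t\ge0$. Then:
\begin{itemize}
\item[(i)] $N(\Delta_t)$ is the number of steps of multiplicity at least two and height greater than $t$.
\item[(ii)] $(d+t)f-\rho(\Delta_t)$ is the number of steps that either are permanent, or have positive multiplicity and height greater than $t$.
\item[(iii)] $N(\Delta_{t+1})\le N(\Delta_t)$ and $\rho(\Delta_{t+1})\ge\frac{d+t+1}{d+t}\rho(\Delta_t)$. Consequently,
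\[
D(\Delta_{t+1})\le\frac{d+t}{d+t+1}\,D(\Delta_t).
\]
Moreover, $D(\Delta_t)=0$ for $t\ge d$.
\end{itemize}
\end{theorem}

\begin{proof}
There are $(d+t)f$ pairs $(F,v)$ consisting of a facet $F$ of $\Delta_t$ and a vertex $v\in F$. For such a pair, let $\nu(F,v)$ be the number of $w\notin F$ with $w>v$ such that $(F\setminus\{v\})\cup\{w\}$ is a facet. Suppose a ridge $R$ lies in exactly the facets $R\cup\{v_i\}$, where $v_1<\cdots<v_\delta$. Then $\nu(R\cup\{v_i\},v_i)=\delta-i$. Summing over all ridges, we obtain
\[
N(\Delta_t)=\#\{(F,v)\mid\nu(F,v)\ge2\},\qquad
\rho(\Delta_t)=\#\{(F,v)\mid\nu(F,v)=0\}.
\]

Each step $(s,p,a)$ gives a pair $(F_t(s),\,p+\psi_t(a))$. Indeed, $p+\psi_t(a)$ lies strictly between $c_{p-1}$ and $c_p$ in the notation of Lemma~\ref{lem:exchange}. This also shows that different steps give different pairs. By the lemma, $\nu$ vanishes on all pairs that do not come from a step. On the pair of a step of height greater than $t$, the value of $\nu$ is the multiplicity of the step. On the pair of a step of height at most $t$, it is $1$ if the step is permanent and $0$ otherwise. This proves (i) and (ii).

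The sets of steps counted in (i) and (ii) shrink as $t$ grows. Hence $N(\Delta_{t+1})\le N(\Delta_t)$ and $\rho(\Delta_{t+1})\ge\rho(\Delta_t)+f$. Since $f\ge\rho(\Delta_t)/(d+t)$, the inequalities in (iii) follow. The last claim holds because all heights are at most $d$.
\end{proof}

\begin{example}
(i) The factor in Theorem~\ref{thm:main}(iii) is optimal. For $d\ge2$, take the three facets $[d-1]\cup\{d+i\}$ with $i=0,1,2$. Add $f-3$ facets that are disjoint from these and from each other. Only two steps have positive multiplicity, and both are permanent. Exactly one of them has multiplicity two, and its height is $d$. Thus $D(\Delta_t)=1/((d+t)f-2)$ for $t<d$. For $t\le d-2$, the quotient $D(\Delta_{t+1})/D(\Delta_t)$ tends to $(d+t)/(d+t+1)$ as $f\to\infty$.

(ii) If $\Delta$ is the complex on $[5]$ with facets $\{1\},\{3\},\{5\}$, then $\Delta_1$ has facets $\{1,2\},\{3,4\},\{5,6\}$. So strong connectivity and the $h$-vector need not be preserved. We return to this point in Section~\ref{sec:h}.
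\end{example}

\section{Singularity indices of shifted order ideals}\label{sec:shifted}

Throughout this section, $U\subset P(m)$ is a shifted order ideal and $d=d_{\max}(U)$. For a monomial $u=x_1^{a_1}\cdots x_m^{a_m}$, let $w_t(u)$ be the sum of the exponents $a_p$ with $p<m$ and $a_1+\cdots+a_p>t$.

\begin{theorem}\label{thm:formula}
For every $t\ge0$,
\[
N(\Delta_t(U))=\sum_{u\in U}w_t(u)\qquad\text{and}\qquad
\rho(\Delta_t(U))=\sum_{u\in U}(d+t-\deg u).
\]
\end{theorem}

\begin{proof}
Since $s(U)$ is a down-set, it contains $s[p,a,q]$ whenever it contains $s$. Hence every step $(s,p,a)$ is permanent and has multiplicity $m-p+1$. For $s=s(u)$ and fixed $p$ there are $a_p$ steps, all of height $a_1+\cdots+a_p$. Now apply Theorem~\ref{thm:main}.
\end{proof}

For $m=1$ all singularity indices vanish. From now on let $m\ge2$, and set
\[
\theta(U)=\max\{k\mid x_{m-1}^k\in U\}\ge1.
\]

\begin{corollary}\label{cor:ball}
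The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\Delta_t(U)$ is a ball.
\item[(b)] $\Delta_t(U)$ is a pseudomanifold.
\item[(c)] $t\ge\theta(U)$.
\end{itemize}
\end{corollary}

\begin{proof}
We have $w_t(u)>0$ if and only if $a_1+\cdots+a_{m-1}>t$. Since $U$ is a shifted order ideal, it contains such a monomial if and only if it contains $x_{m-1}^{t+1}$. As $\Delta_t(U)$ is shellable, (b) and (c) are equivalent. If they hold, then $t\ge1$. So $h_{d+t}=0$, and $\Delta_t(U)$ is a ball. Finally, every ball is a pseudomanifold.
\end{proof}

This contains \cite[Proposition 5.4]{JN} and the equivalences in \cite[Theorem 5.5]{JN}. Let $W_k$ be the number of steps $(s,p,a)$ of $\Delta_0(U)$ with $p<m$ and height $k$. Then
\begin{equation}\label{eq:W}
N(\Delta_t(U))=W_{t+1}+\cdots+W_{\theta(U)}.
\end{equation}

\begin{example}
(i) Let $U$ consist of all monomials of degree at most $d$, and let $1\le k\le d$. Choosing $s_1\le\cdots\le s_{p-1}\le a<k$ and $k\le s_{p+1}\le\cdots\le s_m\le d$ gives
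\[
W_k=\sum_{p=1}^{m-1}\tbinom{k-1+p}{p}\tbinom{d-k+m-p}{m-p}
=\tbinom{m+d}{m}-\tbinom{m+d-k}{m}-\tbinom{m+k-1}{m}
\]
by Vandermonde's identity. Hence, for $0\le t\le d$,
\[
D(\Delta_t(U))=\frac{(d-t)\binom{m+d}{m}-\binom{m+d}{m+1}-\binom{m+d-t}{m+1}+\binom{m+t}{m+1}}{t\binom{m+d}{m}+\binom{m+d}{m+1}}.
\]
The cases $d=2$ and $d=3$ are \cite[Propositions 5.9 and 5.10]{JN}.

(ii) If $m=2$ and $U$ consists of all monomials of degree at most three except $x_1^3$, we obtain the sequence $\frac7{10},\frac4{19},0$. In \cite[Example 5.6]{JN} the first value is given as $\frac79$, but $\Delta_0(U)$ has ten edges.
\end{example}

Next we determine how fast the singularity index has to decrease.

\begin{theorem}\label{thm:rate}
Let $\theta=\theta(U)$ and $0\le t<\theta$. Then
\[
D(\Delta_{t+1}(U))\le\left(1-\frac{2}{(\theta-t)(\theta-t+1)}\right)D(\Delta_t(U)),
\]
and the same inequality holds with $N$ in place of $D$. For all integers $0\le t<\theta$, the factor is the smallest one that is valid for every $U$ with $\theta(U)=\theta$.
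\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{eq:growth}
W_{k+r}\le(r+1)W_k\qquad\text{for all }k,r\ge1.
\end{equation}
Write $u\in U$ as $x_{i_1}\cdots x_{i_\delta}$ with $i_1\le\cdots\le i_\delta$, and put $i_{\delta+1}=m$. If $k\le\delta$ and $i_k<i_{k+1}$, let $b_k(u)$ be the number of $\ell\le k$ with $i_\ell=i_k$. Otherwise let $b_k(u)=0$. Then $W_k=\sum_{u\in U}b_k(u)$.

Suppose $b_{k+r}(u)>0$. Let $u'$ be obtained from $u$ by raising each of the indices $i_{k+1},\ldots,i_{k+r}$ by one. The indices remain weakly increasing and at most $m$. So $u'\in U$, and the map $u\mapsto u'$ is injective. Moreover, $b_k(u')=\#\{\ell\le k\mid i_\ell=i_k\}\ge1$. It follows that
\[
b_{k+r}(u)\le r+b_k(u')\le(r+1)\,b_k(u').
\]
Summing over $u$ proves \eqref{eq:growth}.

By \eqref{eq:W} and \eqref{eq:growth}, we have $N(\Delta_t(U))\le\binom{\theta-t+1}{2}W_{t+1}$. Since $W_{t+1}=N(\Delta_t(U))-N(\Delta_{t+1}(U))$, this is the inequality for $N$. The inequality for $D$ follows because $\rho$ increases with $t$.

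To prove optimality, let $d\ge\theta$ and define $U$ by
\[
s(U)=\{s\in\cS_m\mid s_{m-2}\le t,\ s_{m-1}\le\theta,\ s_m\le d\}.
\]
Here we take $m=2$ if $t=0$, and $m$ large otherwise. Then $U$ is a shifted order ideal with $\theta(U)=\theta$. For $t<k\le\theta$, only steps with $p=m-1$ contribute to $W_k$, and so
\[
W_k=(d-k+1)\sum_{0\le s_1\le\cdots\le s_{m-2}\le t}(k-s_{m-2}).
\]
The proportion of summands with $s_{m-2}<t$ is zero if $t=0$, and it is $t/(m-2+t)$ otherwise. Let $d\to\infty$, and also $m\to\infty$ if $t\ge1$. Then $W_k/W_{t+1}\to k-t$. Hence $N(\Delta_{t+1}(U))/N(\Delta_t(U))$ tends to the stated factor. Finally, the average of $d-\deg u$ over $U$ is at least $(d-\theta)/2$. By Theorem~\ref{thm:formula}, the quotient $\rho(\Delta_{t+1}(U))/\rho(\Delta_t(U))$ therefore tends to $1$.
\end{proof}

\section{Preserving the $h$-vector}\label{sec:h}

In this section we answer \cite[Question 6.1]{JN}. We first exhibit a class of complexes, not necessarily pure, for which Definition~\ref{def:main} preserves the $h$-vector. We then show that no construction can convert all strongly connected pure complexes in this way.

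\subsection{Non-pure complexes}
If $\Delta$ is not pure, the sequences in $\cF(\Delta)$ have different lengths. None of them is a proper initial segment of another, because no facet contains another. Hence the lexicographic order is a total order on $\cF(\Delta)$. The following condition is modeled on the weakly polymatroidal ideals of Kokubo and Hibi \cite{KH}.

\begin{definition}
A complex $\Delta$ has the \emph{exchange property} if the following holds. Whenever $s,s'\in\cF(\Delta)$ agree before position $p$ and $s'_p<s_p$, some initial segment of $s[p,s'_p,p]$, possibly the whole sequence, lies in $\cF(\Delta)$.
\end{definition}

This clearly holds if $\cF(\Delta)$ is a down-set or an interval of $\cS_m$. The intervals give the independence complexes of the lattice path matroids of \cite{BMN}.

\begin{lemma}\label{lem:shifted}
Every shifted complex has the exchange property.
\end{lemma}

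\begin{proof}
Let $s,s',p$ be as in the definition, and put $\hat s=s[p,s'_p,p]$. The set $F_0(\hat s)$ is obtained from $F_0(s)$ by replacing $p+s'_p$ by the larger element $p+s_p$. So it is a face. Let $j$ be the least cardinality of a subset of $C_0(\hat s)$ whose complement in $[n]$ is a face. By shiftedness, the set of the $j$ smallest elements of $C_0(\hat s)$ is such a subset. By the minimality of $j$, its complement is a facet. Thus $(\hat s_1,\ldots,\hat s_j)\in\cF(\Delta)$.
\end{proof}

\begin{theorem}\label{thm:shelling}
Let $\Delta$ be a $(d-1)$-dimensional complex with the exchange property, for example any shifted complex. Then, for all $t\ge0$:
\begin{itemize}
\item[(i)] The sets $F_t(s)$ with $s\in\cF(\Delta)$ are the facets of $\Delta_t$, and the lexicographic order is a shelling.
\item[(ii)] $\Delta_t$ and $\Delta$ have the same $h$-polynomial.
\item[(iii)] $D(\Delta_{t+1})\le\frac{d+t}{d+t+1}D(\Delta_t)$.
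\item[(iv)] If $t\ge d$, then $\Delta_t$ is a pseudomanifold. If moreover $\Delta$ is pure, then $\Delta_t$ is a ball or a sphere.
\end{itemize}
\end{theorem}

\begin{proof}
For $s\in\cF(\Delta)$, consider the pairs $(p,a)$ such that $a<s_p$ and some member of $\cF(\Delta)$ begins with $(s_1,\ldots,s_{p-1},a)$. Let $\cR_t(s)$ be the set of the corresponding numbers $p+\psi_t(a)$. Since $s_{p-1}\le a<s_p$, these numbers are distinct and lie in $F_t(s)$. So $|\cR_t(s)|$ does not depend on $t$, and it is at most the last entry of $s$. We claim:
\begin{itemize}
\item[(a)] If $s'$ precedes $s$, then $\cR_t(s)\not\subseteq F_t(s')$.
\item[(b)] If $v\in\cR_t(s)$, then $F_t(s)\setminus\{v\}\subseteq F_t(s'')$ for some $s''\in\cF(\Delta)$ that precedes $s$ and is not longer than $s$.
\end{itemize}
For (a), let $p$ be the first position in which $s'$ and $s$ differ. Then $p+\psi_t(s'_p)$ lies in both $\cR_t(s)$ and $C_t(s')$. For (b), write $v=p+\psi_t(a)$, and let $s''\in\cF(\Delta)$ be an initial segment of $s[p,a,p]$. Its length is at least $p$, since it is not a proper initial segment of $s$. Hence $s''$ precedes $s$, and $C_t(s'')\subseteq C_t(s)\cup\{v\}$.

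Now fix $s$ and suppose that $F_t(s)\subseteq F_t(s')$ for some $s'\ne s$ in $\cF(\Delta)$. Choose the first such $s'$. It is shorter than $s$, and by (a) it comes after $s$. Again by (a), some $v\in\cR_t(s')$ is not in $F_t(s)$. Applying (b) to $s'$, we get $F_t(s)\subseteq F_t(s'')$, where $s''$ precedes $s'$ and is shorter than $s$. This contradicts the choice of $s'$. So the sets $F_t(s)$ are the facets of $\Delta_t$. Claims (a) and (b) now say that they form a shelling with $\cR(F_t(s))=\cR_t(s)$. This proves (i), and (ii) follows from \eqref{eq:h}.

For $j\le d$, let $\Delta^{(j)}$ be the pure complex on $[n]$ generated by the facets of $\Delta$ with $j$ vertices, if there are any. By (i), the facets of $\Delta_t$ with $j+t$ vertices are those of $(\Delta^{(j)})_t$. Therefore
\[
N(\Delta_t)=\sum_jN\bigl((\Delta^{(j)})_t\bigr),\qquad
\rho(\Delta_t)=\sum_j\rho\bigl((\Delta^{(j)})_t\bigr).
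\]
The complexes $\Delta^{(j)}$ need not be shifted even if $\Delta$ is, but Theorem~\ref{thm:main} applies to each of them. Since $\frac{j+t+1}{j+t}\ge\frac{d+t+1}{d+t}$, it gives (iii). It also gives $N(\Delta_t)=0$ for $t\ge d$, which together with shellability implies (iv).
\end{proof}

\begin{remark}\label{rem:strong}
One might require of a non-pure pseudomanifold that each ridge lie in at most two facets of any dimension. This can be achieved by one more modification, which amounts to passing to the alternative polarization studied in \cite{SY}.

The proof of (i) and (ii) uses only that $\psi_t$ is strictly increasing with $\psi_t(0)=0$. It therefore applies to the sets $C(s)=\{i+ns_i\}_i$ and their complements $F(s)$ in $[n+n^2]$. An element $i+ns_i$ determines both $i$ and $s_i$. Suppose that a facet $F(s')$ with $s'\ne s$ contains $F(s)\setminus\{v\}$. Then $v\in C(s')\subseteq C(s)\cup\{v\}$. So one entry of $s'$ and its position are determined by $v$, and all other entries agree with those of $s$. Of two such sequences $s'$, one is an initial segment of the other, and hence they are equal.
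\end{remark}

By the Kruskal-Katona theorem (see \cite[Section II.2]{St}), every complex has the same $f$-vector as a shifted complex. This gives the following consequence.

\begin{corollary}\label{cor:all}
Every simplicial complex has the same $h$-polynomial as some shellable, possibly non-pure, pseudomanifold.
\end{corollary}

\subsection{An obstruction}
We now show that the pseudomanifold in Corollary~\ref{cor:all} cannot always be chosen pure, even if the given complex is pure and strongly connected. We need some preparation. For a graph $G$ with vertex set $V$, put
\[
K_G(z)=\sum_{A\subseteq V\text{ independent}}z^{|A|}(1-z)^{|V|-|A|}.
\]
For $0\le z\le1$, this is the probability that a random set, containing each vertex independently with probability $z$, contains no edge. Isolated vertices do not affect $K_G$. We use three elementary properties.
\begin{itemize}
\item[(K1)] By inclusion-exclusion over sets of edges,
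\[
K_G(z)=1-e(G)z^2+(\pi(G)-\tau(G))z^3+\cdots,
\]
and $\deg K_G\le2e(G)$. Here $e(G)$, $\pi(G)$ and $\tau(G)$ count the edges, the pairs of edges with a common vertex, and the triangles.
\item[(K2)] If $S$ is the set of neighbors of a vertex $u$, then
\[
K_G=(1-z)K_{G-u}+z(1-z)^{|S|}K_{G-u-S}.
\]
\item[(K3)] When $K_G$ is expanded in powers of $1-z$, its first non-zero coefficient is the number $c(G)$ of vertex covers of minimum cardinality.
\end{itemize}

Let $\Gamma(G)$ be the complex on $V$ whose facets are the complements of the edges of $G$. Its non-faces are the complements of the independent sets, and so
\begin{equation}\label{eq:K}
(1-z)^2h_{\Gamma(G)}(z)=1-K_G(1-z).
\end{equation}
The complex $\Gamma(G)$ is strongly connected if and only if $G$ is connected apart from isolated vertices. A ridge is the complement of three vertices, and its degree is the number of edges they span. Hence $N(\Gamma(G))=0$ if and only if $G$ is triangle-free.

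\begin{theorem}\label{thm:obstruction}
There is a strongly connected pure complex with $51$ vertices and $51$ facets whose $h$-polynomial is not the $h$-polynomial of any pure pseudomanifold of any dimension.
\end{theorem}

\begin{proof}
Let $G$ be obtained from a triangle $u_1u_2u_3$ by attaching $40$ leaves to $u_1$, and two paths of length two to each of $u_2$ and $u_3$. Then $G$ is connected and has $51$ vertices and $51$ edges. The complex $\Gamma(G)$ is strongly connected, and it has $h_1=2$.

Suppose that a pure pseudomanifold has the same $h$-polynomial. Since $h_1=2$, each of its facets misses exactly two of its vertices. So it is of the form $\Gamma(G')$. By \eqref{eq:K}, after discarding isolated vertices we obtain a connected triangle-free graph $G'$ with $K_{G'}=K_G$. By (K1),
\[
e(G')=51,\qquad \pi(G')=\tbinom{42}{2}+2\tbinom42+4-1=876.
\]
We derive a contradiction in three steps.

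\smallskip
(I) Let $u$ be a vertex of $G'$ of maximum degree $\delta$. We claim that $\delta=42$. As $G'$ is triangle-free, each of the $51-\delta$ edges avoiding $u$ meets at most one edge at $u$. Hence
\[
\tbinom\delta2\le876\le\tbinom\delta2+\tbinom{51-\delta}2+(51-\delta)=\tbinom\delta2+\tbinom{52-\delta}2.
\]
The left inequality gives $\delta\le42$. For $11\le\delta\le41$, convexity bounds the right-hand side by $\binom{41}2+\binom{11}2=875$. If $\delta\le10$, then each edge meets at most $18$ others, so $\pi(G')\le459$. This proves the claim.

\smallskip
(II) Put $H=G-u_1$ and $H'=G'-u$, and let $S$ be the set of neighbors of $u$. Both $H$ and $H'$ have nine edges. Deleting $u_1$ and its neighbors from $G$ leaves four disjoint edges. Thus (K2) gives
\[
(1-z)(K_{H'}-K_H)=z(1-z)^{42}\bigl((1-z^2)^4-K_{H'-S}\bigr).
\]
The left-hand side has degree at most $19$, so both sides vanish. By (K3) it follows that $c(H')=c(H)$. A minimum cover of $H$ contains exactly one of $u_2,u_3$ and one vertex of each of the four outer edges. The choice is free on the two outer edges next to the chosen $u_i$, and forced on the other two. Hence $c(H')=8$.

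Furthermore, by (K1) the triangle-free graph $H'-S$ consists of four disjoint edges $v_iw_i$ and isolated vertices. Since $S$ is independent, each of the other five edges of $H'$ has exactly one end in $S$.

\smallskip
(III) As $G'$ is connected, each edge $v_iw_i$ meets one of those five edges. So we may assume that $H'$ has edges $y_iv_i$ with $y_i\in S$ for $i=1,\ldots,4$, where the $y_i$ need not be distinct. We call the path $y_iv_iw_i$ a \emph{leg} at $y_i$. Exactly one edge $yx$ of $H'$ remains, with $y\in S$ and $x\notin S$. Every component of $H'$ not containing this edge is an isolated vertex or a union of legs at one vertex, and it has a unique minimum cover. There are three cases.

\emph{Case 1.} $x=v_i$ for some $i$. Then $\{v_1,\ldots,v_4\}$ is the only minimum cover, and $c(H')=1$.

\emph{Case 2.} $x$ is none of the $v_i,w_i$. Let $a$ be the number of legs at $y$. A minimum cover of the component of $y$ contains exactly one of $x,y$ and one vertex of each of its $a$ edges $v_jw_j$. There are $2^a$ such covers containing $y$ and one containing $x$. So $c(H')=2^a+1$.

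\emph{Case 3.} $x=w_i$ for some $i$. Then $y\ne y_i$, because $H'$ is triangle-free. Let $a$ and $b$ be the numbers of legs at $y$ and at $y_i$, not counting the $i$th leg. The component of $y$ has a perfect matching consisting of $yw_i$, $y_iv_i$ and $a+b$ edges $v_jw_j$. Its minimum covers contain exactly one vertex of each of these edges. They meet $\{y,w_i,v_i,y_i\}$ in $\{y,v_i\}$, $\{w_i,y_i\}$ or $\{w_i,v_i\}$. So $c(H')=2^a+2^b+1$.

Since $7$ is neither a power of two nor a sum of two powers of two, each case contradicts $c(H')=8$.
\end{proof}

\section{Boundaries}\label{sec:boundary}

By Corollary~\ref{cor:ball}, the complex $\Delta_t(U)$ is often a ball for some $t<d_{\max}(U)$. We show that its boundary can be a new sphere. A face of a ball is \emph{interior} if it does not lie in the boundary.

\begin{lemma}\label{lem:interior}
If $\Delta_t(U)$ is a ball, then each of its interior faces has at least $t$ vertices.
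\end{lemma}

\begin{proof}
Put $d=d_{\max}(U)$. We use the shelling of Theorem~\ref{thm:shelling}, in which $|\cR(F)|\le d$ for every facet $F$. Let $G$ be an interior face, and let $F$ be the last facet containing it. For $v\in F\setminus G$, the ridge $F\setminus\{v\}$ lies in a second facet. This facet contains $G$, so it precedes $F$. Hence $v\in\cR(F)$. It follows that $|G|\ge|F|-d=t$.
\end{proof}

\begin{theorem}\label{thm:boundary}
Let $d\ge3$ and $U=\{1,x_1,x_2,x_3,x_3^2,\ldots,x_3^d\}\subset P(3)$. Then $\Delta_2(U)$ is a ball, and its boundary is a $d$-sphere that is not isomorphic to any squeezed sphere.
\end{theorem}

\begin{proof}
The set $U$ is a shifted order ideal with $\theta(U)=1$. So $\Delta_2(U)$ is a $(d+1)$-ball by Corollary~\ref{cor:ball}. Its boundary $\Sigma$ has vertex set $[d+5]$ by Lemma~\ref{lem:interior}. Call a vertex of a complex \emph{universal} if it is joined by an edge to every other vertex. We count universal vertices.

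By \eqref{eq:facet}, the facets of $\Delta_2(U)$ are the complements in $[d+5]$ of
\[
\{3,4,5\},\quad\{1,4,5\},\quad\text{and}\quad\{1,2,j\}\ \text{ for }j\in[3,d+5]\setminus\{4,6\}.
\]
Let $B$ be generated by the complements of $\{3,4,5\}$, $\{1,4,5\}$, $\{1,2,4\}$ and $\{1,2,6\}$. The symmetric difference of the facet sets of $B$ and $\Delta_2(U)$ is the facet set of the boundary of the simplex on $[3,d+5]$. In that boundary every ridge has degree two. Thus a ridge of degree one in $\Delta_2(U)$ lies in an odd number of facets of $B$, and so $\Sigma\subseteq B$. Each of the pairs $\{1,3\}$, $\{2,5\}$, $\{4,6\}$ meets all four triples defining $B$, so it is not an edge of $B$. Therefore $\Sigma$ has at most $d-1$ universal vertices.

Now consider a squeezed $d$-sphere with $d+5$ vertices. It bounds a ball $\Delta_{t'}(U')$ with $U'\subset P(m')$ and $t'\ge d_{\max}(U')$. Since $t'+d_{\max}(U')=d+2\ge5$, we have $t'\ge3$. By Lemma~\ref{lem:interior}, the ball and the sphere have the same vertices and edges. In particular, $m'=3$. The facets given by $1,x_1,x_2,x_3$ are the complements of $\{1,2,3\}$, $\{3,4,5\}$, $\{1,4,5\}$ and $\{1,2,5\}$. Each of them contains $[6,d+5]$, and together they cover all vertices. Hence the squeezed sphere has at least $d$ universal vertices, and it is not isomorphic to $\Sigma$.
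\end{proof}

For $d=3$ we obtain a $3$-sphere with eight vertices. In this case $t=d-1$, and $x_m$ divides every monomial of top degree. So the answer to \cite[Question 6.3]{JN} is negative even in the special situation singled out after that question.

\section{Open questions}

Theorem~\ref{thm:shelling} gives a sufficient condition for squeezing to preserve the $h$-vector. We do not have a characterization.

\begin{problem}
Describe the complexes $\Delta$ on $[n]$ for which all $\Delta_t$ have the same $h$-polynomial.
\end{problem}

The $h$-vector of a Cohen-Macaulay complex is the degree distribution of a shifted order ideal (see \cite[Chapter II]{St}), so it is the $h$-vector of a squeezed ball up to trailing zeros. By Theorem~\ref{thm:obstruction}, strong connectivity does not even guarantee the $h$-vector of a pure pseudomanifold. There is a natural condition in between.

\begin{question}
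Let $\Delta$ be a pure complex in which the link of every face is strongly connected. Is $h_\Delta$ the $h$-polynomial of a pure pseudomanifold?
\end{question}

Finally, Theorem~\ref{thm:boundary} leaves the following classification open.

\begin{problem}
Determine all $U$ and $t$ with $\theta(U)\le t<d_{\max}(U)$ such that the boundary of $\Delta_t(U)$ is a squeezed sphere.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BW}
A.~Bj\"orner and M.~Wachs, \emph{Shellable nonpure complexes and posets. I}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1299--1327.

\bibitem{BMN}
J.~Bonin, A.~de Mier and M.~Noy, \emph{Lattice path matroids: enumerative aspects and Tutte polynomials}, J. Combin. Theory Ser. A \textbf{104} (2003), 63--94.

\bibitem{CFL}
M.~Crupi, A.~Ficarra and E.~Lax, \emph{Principal vector-spread Borel ideals}, arXiv:2507.07022.

\bibitem{DK}
G.~Danaraj and V.~Klee, \emph{Shellings of spheres and polytopes}, Duke Math. J. \textbf{41} (1974), 443--451.

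\bibitem{FGM}
G.~Fl{\o}ystad, I.~Gabrielsen and A.~Mafi, \emph{Polarizations of Artin monomial ideals}, arXiv:2212.09528.

\bibitem{GG}
L.~E.~Grisales G\'omez, \emph{Shellability of relative squeezed balls and spheres}, arXiv:2607.20717.

\bibitem{JN}
M.~Juhnke-Kubitzke and U.~Nagel, \emph{Squeezed complexes}, J. London Math. Soc. (2) \textbf{101} (2020), 110--135; arXiv:1808.00511.

\bibitem{JN2}
M.~Juhnke-Kubitzke and U.~Nagel, \emph{Balanced squeezed complexes}, arXiv:2007.01521.

\bibitem{Ka}
G.~Kalai, \emph{Many triangulated spheres}, Discrete Comput. Geom. \textbf{3} (1988), 1--14.

\bibitem{KH}
M.~Kokubo and T.~Hibi, \emph{Weakly polymatroidal ideals}, Algebra Colloq. \textbf{13} (2006), 711--720.

\bibitem{Mu}
S.~Murai, \emph{Generic initial ideals and squeezed spheres}, Adv. Math. \textbf{214} (2007), 701--729.

\bibitem{NZ}
I.~Novik and H.~Zheng, \emph{Many neighborly spheres}, Math. Ann. \textbf{388} (2024), 969--984.

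\bibitem{SY}
K.~Shibata and K.~Yanagawa, \emph{Alexander duality for the alternative polarizations of strongly stable ideals}, arXiv:1812.00571.

\bibitem{St}
R.~P.~Stanley, \emph{Combinatorics and commutative algebra}, second edition, Progress in Mathematics \textbf{41}, Birkh\"auser, 1996.

\end{thebibliography}
\end{document}
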